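# EXACT BOUNDS ON THE EFFECTIVE MASS IN THE HALF-FILLED LANDAU LEVEL

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Expansions in the Chern-Simons gauge field suggest that the composite-fermion mass diverges at filling fraction $f=1/2$. Here the question is treated by exact inequalities for the electrons themselves. When the interaction falls off faster than $1/r$, a state that screens weak static potentials, and has the density fluctuations of a liquid in one Landau level, cannot have a linear specific heat. For a screened interaction, a structure factor of order $q^3$ forces an entropy at least of order $T^{2/3}$. For the unscreened Coulomb interaction, a density response of Fermi-liquid form forces at least a logarithmic divergence of the mass. Finally, the mass defined by the chemical potential jumps at $f=p/(2p+1)$ is proved to diverge with no assumption about the ground states, for a gate at any finite distance and for interactions $1/r^\alpha$ with $1<\alpha<2$.

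## 1. Introduction

In a 1994 review, Halperin asked whether a Fermi liquid description of the half-filled Landau level can remain valid down to zero energy, and whether its effective mass $m^*$ can be finite.$^1$ He noted that the answer might depend on how the mass is defined. Much evidence for a divergence has accumulated since then. To my knowledge, however, the analytic arguments all rest on an effective gauge theory, treated by an expansion or a partial summation of diagrams.

I shall show that a finite mass can be excluded without using composite fermions or a small parameter. Two definitions of the mass are given in Section 2. Sections 3 to 5 show that a finite specific-heat mass is incompatible with other properties that the supposed Fermi liquid would have. Section 6 treats the mass obtained from the thermodynamic gaps, where the results are unconditional.

## 2. The Effective Mass

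Consider spin-polarized electrons in the lowest Landau level, on a torus of area $A$. I set $\hbar$, $k_B$, the magnetic length and $e^2/\epsilon$ equal to one, so that the density is $n=f/2\pi$. If $\mathbf R_j$ are the guiding centers and $\rho_{\mathbf q}=\sum_j e^{-i\mathbf q\cdot\mathbf R_j}$, the Hamiltonian with a neutralizing background is

$$H[v]=\frac1{2A}\sum_{\mathbf q\ne0}v(q)\,\rho_{\mathbf q}\rho_{-\mathbf q},\qquad v(q)=V(q)\,e^{-q^2/2},\tag{1}$$

up to a constant per electron. The range of the interaction is described by an exponent $b$, with $V(q)\propto q^{-b}$ at small $q$. A gated sample has $b=0$, the Coulomb interaction has $b=1$, and $1/r^{2-b}$ gives the intermediate values.

Let $S(\mathbf q)=\langle\rho_{\mathbf q}\rho_{-\mathbf q}\rangle/A$, and let $\chi$ be the corresponding density response function. The symbol $\int_q$ means $A^{-1}\sum_{\mathbf q\neq 0}$, or $\int d^2q/(2\pi)^2$ in the limit $A\to\infty$, which is always taken first. Positive constants $c$ and $C$ may change from line to line.

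Let $\mathcal E$, $F$ and $s$ be the ground-state energy, free energy and entropy per unit area, and put

$$g(T)=\mathcal E-F(T)=\int_0^T s\,dT',\qquad m_T=\frac{12\,g(T)}{\pi T^2}.\tag{2}$$

Note that $0\le g\le Ts$. In a Fermi liquid $s=\pi m^*T/6$, so $m_T\to m^*$.

The definition proposed in Ref. 1 uses instead the energy gap at $f=p/(2p+1)$, through $E_g=1/[(2p+1)m^*]$. If an added electron breaks into $2p+1$ separate quasiparticles, the chemical potential jumps there by $\Delta\mu_p=(2p+1)E_g$. The thermodynamic form of this definition is therefore

$$m_p=1/\Delta\mu_p,\tag{3}$$

with $m_p=\infty$ if there is no jump.

The random phase approximation (RPA) gives $s\propto T^{2/(3-b)}$ for $b<1$, and $s\propto T\ln(1/T)$ for $b=1$.$^2$ The corresponding gap calculations give $1/m^*\propto p^{-(1-b)/2}$ for $b<1$.$^3$ For $b=1$, Stern and Halperin found $m^*=(2/\pi)\ln(1/E)$ at energy $E$, and argued from Ward identities that this is asymptotically exact.$^4$

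Controlled expansions exist for $b$ close to 1, but at $b=0$ the gauge theory is strongly coupled even for many fermion species.$^5$ Nonperturbative constraints on compressible states have concerned mainly their emergent symmetries.$^6$ Recent thermal simulations, and entropy measurements in gated graphene, are consistent with $T^{2/3}$ over a limited range.$^{7,8}$

## 3. Effects of Weak Disorder

The entropy of a clean system can be bounded from below by its response to a random potential at $T=0$.

Let $H_1$ and $H_2=H_1+H[W]$ be Hamiltonians of the form (1), where $W(q)\ge0$ vanishes at large $q$. Using the ground state of $H_1$ as a trial state for $H_2$, we have

$$D\equiv\mathcal E_2-\mathcal E_1\le\tfrac12\int_q W S_1.\tag{4}$$

To each pair $\pm\mathbf q$ associate the Hermitian operators $(\rho_{\mathbf q}+\rho_{-\mathbf q})/\sqrt{2A}$ and $i(\rho_{\mathbf q}-\rho_{-\mathbf q})/\sqrt{2A}$. Calling these $X_i$, we have $H[W]=\frac12\sum_iW_iX_i^2$. A Gaussian random potential with spectral density $\Gamma(q)$, acting on the guiding centers, is

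$$U=\sum_i\Gamma_i^{1/2}\,\xi_iX_i,\tag{5}$$

where the $\xi_i$ are independent standard normal variables. Let $G[\Gamma]$ be the mean amount by which $U$ lowers the ground-state energy of $H_2$, per unit area.

*For every area, filling and temperature,*

$$g_1(T)\ge G[TW]-D,\tag{6}$$

$$g_2(T)\ge 2\,G[TW/4]-D,\tag{7}$$

$$g_1(T)\ge \frac T2\int_qW\chi_2(\mathbf q;T)-D,\tag{8}$$

*where $\chi_2(\mathbf q;T)$ is the static isothermal response of $H_2$.*

The right sides of (6) and (7) contain only ground-state energies.

Since the $X_i$ do not commute, we use a theorem of Lieb: for any Hermitian matrix $K$, the function $M\mapsto{\rm Tr}\exp(K+\ln M)$ is concave on positive definite matrices.$^9$ Following Tropp,$^{10}$ take $M=e^{\xi_iY_i}$ with $Y_i$ Hermitian. Its mean is $e^{Y_i^2/2}$. Jensen's inequality, applied to one $\xi_i$ at a time, gives

$$\overline{{\rm Tr}\exp\Big(K+\sum_i\xi_iY_i-\tfrac12\sum_iY_i^2\Big)}\le{\rm Tr}\,e^K,\tag{9}$$

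where the bar is the average over the $\xi_i$.

Choose $K=-H_a/T$, with $a=1$ or 2, and $Y_i=-(W_i/T)^{1/2}X_i$. The exponent on the left is then $-(H_a+H[W]+U)/T$, with $\Gamma=TW$. Keep only the largest term in the trace and use the convexity of the exponential. Writing $E_0$ for the lowest eigenvalue, we obtain

$$AF_a(T)\le\overline{E_0\big(H_a+H[W]+U\big)}.\tag{10}$$

For $a=1$ this is (6).

For $a=2$, the operator inequality $H[W]=H_2-H_1\le H_2-A\mathcal E_1$ gives

$$H_2+H[W]+U\le2\,(H_2+U/2)-A\mathcal E_1.$$

The potential $U/2$ has spectral density $TW/4$. Hence $F_2\le2\mathcal E_2-2G[TW/4]-\mathcal E_1$, which is (7).

To obtain (8), use the thermal state of $H_2$ as a trial state for $H_1$. This gives $F_2-F_1\ge\frac12\int_qWS_2(\mathbf q;T)$. The Matsubara sum for the structure factor, symmetrized in $\pm\mathbf q$, has nonnegative terms, and its zero-frequency term is $T\chi_2$. Since $F_2\le\mathcal E_1+D$, Eq. (8) follows.

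## 4. Specific Heat

Fix a number $w>0$, which may be arbitrarily small. Let $W=w\Lambda^{-b}$ for $q<\Lambda$, and $W=0$ otherwise. In real space this interaction is bounded by $w\Lambda^{2-b}/4\pi$, which vanishes as $\Lambda\to0$.

Take *either* $H_1$ or $H_2$ to be the physical Hamiltonian, and consider the following properties, for all small $\Lambda$.

**(L) Liquid correlations.** The mean of the ground-state structure factor $S_1$ over the disc $q<\Lambda$ is at most $\bar S(\Lambda)$, where $\bar S(\Lambda)/\Lambda^{2+b}\to0$.

**(S) Screening.** There is a constant $\kappa>0$ such that a random potential with constant spectral density $\Gamma\le\Lambda^{2-b}$ on this disc lowers the energy of $H_2$ by

$$G\ge\tfrac12\,\kappa\Lambda^b\,\Gamma\,\frac{\Lambda^2}{4\pi}.\tag{11}$$

Thus one property is required of the physical system, and the other is required to survive the weak perturbation $\pm W$.

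Property (S) is the Thomas-Fermi energy gain of a compressible medium, with an arbitrary coefficient. For $b=0$, the largest potentials involved induce about one electron in an area $\Lambda^{-2}$.

For $b=0$, property (L) says that the $q^2$ term of the full structure factor comes entirely from cyclotron motion, the usual sum rule for a liquid in one Landau level.$^{11}$ At $f=1/2$ the RPA gives $S\propto q^3\ln(1/q)$, while recent microscopic calculations give $S\propto q^3$.$^{2,12}$ Both satisfy (L) for every $b<1$.

*If (L) and (S) hold, then $m_T\to\infty$ as $T\to0$. Moreover, for $b<1$,*

$$
\begin{aligned}
s(T)&\ge c\,T^{2/(3-b)} &&\text{if }\ \bar S\le C\Lambda^3,\\
s(T)&\ge c\,[T/\ln(1/T)]^{2/(3-b)} &&\text{if }\ \bar S\le C\Lambda^3\ln(1/\Lambda).
\end{aligned}\tag{12}
$$

To prove this, let $\Lambda^2\ge wT$, so that (S) applies to both $TW$ and $TW/4$. Insert (4) and (11) in (6) or (7), according to which Hamiltonian is the physical one. In both cases,

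$$g(T)\ge\frac{w\Lambda^2}{8\pi}\left[\frac{\kappa T}{2}-\Lambda^{-b}\bar S(\Lambda)\right].\tag{13}$$

First set $\Lambda^2=yT$, with any fixed $y>w$. By (L), the second term in the bracket is $o(T)$, so

$$\liminf_{T\to0}m_T\ge\frac{3w\kappa y}{4\pi^2}.$$

Since $y$ is arbitrary, $m_T$ diverges.

For the two cases of (12), choose $\Lambda^{3-b}=\kappa T/4C$ and $\Lambda^{3-b}=\kappa T/[4C\ln(1/T)]$, respectively. At low temperature $\Lambda^2\ge wT$, because $b<1$, and the bracket in (13) is at least $\kappa T/4$. Then $s\ge g/T\ge w\kappa\Lambda^2/32\pi$, which is (12).

When $H_1$ is the physical Hamiltonian, Eq. (8) allows us to replace (S) by a condition on linear response. It suffices that the mean of $\chi_2(\mathbf q;T)$ over the disc be at least $\kappa\Lambda^b$ whenever $wT\le\Lambda^2$.

It is familiar from sum rules that some density excitation has a frequency no greater than $2S/\chi$. That fact alone does not give an entropy, because excitations at different wave vectors need not be independent. The inequalities of Section 3 supply this step. They show that the RPA power of $T$ is a lower bound on the entropy, up to a logarithm, at any coupling strength.

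Each hypothesis excludes a known alternative. A gapped, paired Hall state has (L) without (S). A harmonic Wigner crystal with $b=0$ screens, but has $S\propto q^2$, and so just fails (L). Its magnetophonons have frequency proportional to $q^2$, and its specific heat is indeed linear.

## 5. The Unscreened Coulomb Interaction

For $b=1$, a structure factor of order $q^3$ lies on the boundary of (L), and we need dynamical information. Let $v_\lambda=(1+\lambda)v$ for $q<q_0$, and $v_\lambda=v$ otherwise, with $q_0$ small and fixed. Suppose that the following properties hold for $q<q_0$, uniformly in $0\le\lambda\le w$.

**(F1)** At $T=0$, we have $S=\pi^{-1}\int_0^\infty\chi''(q,\omega)\,d\omega\le Cq^3\ln(1/q)$.

**(F2)** At $T=0$, as $q\to0$ and $\omega/q^2\to0$, we have $\chi''\ge[1-o(1)]\,\omega/(\sigma_0q^3v_\lambda^2)$.

**(F3)** At the Matsubara frequencies, $\chi(q,i\omega_n;T)\ge(1-CT^2/q^\eta)\,\chi(q,i\omega_n;0)$, for some $0\le\eta<4$.

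These are properties of the Landau theory whose consistency is in question. Condition (F2) describes charge relaxation in a metal with conductivity $\sigma_{xx}(q)=\sigma_0q$, the form seen in surface acoustic wave experiments.$^{13}$ Condition (F3) is weaker than the relative thermal correction $(T/v_Fq)^2$ expected with a nonzero Fermi velocity. Nothing is assumed about $q>q_0$.

*If (F1)–(F3) hold, then*

$$\liminf_{T\to0}\frac{m_T}{\ln(1/T)}\ge\frac{w}{1+w}\,\frac1{4\pi^2\sigma_0}.\tag{14}$$

Differentiate $\mathcal E$ and $F$ with respect to $\lambda$, and integrate from 0 to $w$. Since $g\ge0$ at $\lambda=w$, the physical system obeys

$$g(T)\ge\frac12\int_0^w d\lambda\int_{q<q_0}v\,\big[S_\lambda(q;T)-S_\lambda(q;0)\big].\tag{15}$$

The spectral representation gives $T\sum_n\chi(q,i\omega_n;0)=S(q;0)+B$, where

$$B=\frac2\pi\int_0^\infty\frac{\chi''(q,\omega)\,d\omega}{e^{\omega/T}-1}\ge0.$$

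With $x=\min(1,CT^2/q^\eta)$, condition (F3) therefore implies

$$S(q;T)-S(q;0)\ge(1-x)B-CT^2q^{-\eta}S(q;0).\tag{16}$$

By (F1), the last term contributes only $O(T^2)$ to (15), since $\int_0^{q_0}q^{3-\eta}\ln(1/q)\,dq$ converges.

The first term is nonnegative, so we may restrict it to $y\sqrt T<q<q_1$ and $\omega<yT$. In this region $x\to0$ uniformly as $T\to0$, and $\omega/q^2<1/y$. Given $\delta>0$, condition (F2) then gives, for large $y$ and small $q_1$,

$$B\ge(1-\delta)\,\frac{\pi T^2}{3\sigma_0q^3(1+\lambda)^2v^2}.$$

Using $v\le2\pi/q$ and integrating over $q$ and $\lambda$, we find

$$g(T)\ge[1-\delta-o(1)]\,\frac w{1+w}\,\frac{T^2\ln(1/T)}{48\pi\sigma_0},$$

which proves (14).

The value $\sigma_0=1/8\pi$ of Ref. 2, with $w\to\infty$, gives the coefficient $2/\pi$ of Stern and Halperin. What Eq. (15) adds is that no process at shorter wavelengths can cancel this logarithm, since the comparison system would then have negative entropy.

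## 6. Energy Gaps

The results for the mass (3) require no hypothesis about the ground states.

*For the Coulomb interaction with a gate at distance $d$, that is, $V(q)=2\pi(1-e^{-2qd})/q$, we have for every $P\ge1$*

$$\sum_{p\ge P}\frac1{m_p}\le\sqrt{\frac\pi8}+\frac d{2P+1}.\tag{17}$$

*For $V(q)=q^{-b}$ with $0<b<1$, we have*

$$\sum_{p\le P}\frac1{m_p}\le C\sum_{p\le P}p^{-2\theta},\qquad\theta=\frac{1-b}{1+b}.\tag{18}$$

*In both cases $m_p\to\infty$ as $p\to\infty$.*

It has been noticed before that the predicted jumps have a divergent sum, which suggests phase separation for short-range forces.$^{14}$ Equation (17) makes that observation quantitative. Equation (18) needs a different argument, because macroscopic phase separation is forbidden when $b>0$.

I work directly in the infinite plane, with states invariant under magnetic translations and global phase rotations. A crystal is included by averaging over its position. The bulk ground-state energy $\mathcal E(n)$ is defined as the infimum of $\frac12\int_qvS$ over such states of density $n$, where $S$ is in general a positive measure. Its one-sided derivatives are denoted by $\mu_\pm(n)$. The densities at $f=p/(2p+1)$ and $f=1/2$ are $n_p$ and $n_\infty$.

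*Gated samples.* Mix two states whose densities differ by $\delta n$, with probabilities $\lambda_1$ and $\lambda_2$. This produces a delta function in $S$ at $q=0$, and adds $\frac12v(0)\lambda_1\lambda_2\,\delta n^2$ to the mean of their energies. Hence $\mathcal E+\frac12v(0)n^2$ is convex, and

$$\sum_{p\ge P}\Delta\mu_p\le\mu_-(n_\infty)-\mu_-(n_P)+v(0)\,(n_\infty-n_P).$$

Since $v(0)=4\pi d$, the last term is $d/(2P+1)$. Particle-hole symmetry gives $\mu_-(n_\infty)=-\mu_+(n_\infty)$, so $\mu_-(n_\infty)\le0$.

If each electron is retained with probability $t$, the structure factor becomes $t^2S+t(1-t)n$. Thus $\mathcal E(tn)\le\mathcal E(n)+\frac12(1-t)n\int_qv$, and

$$\mu_-(n)\ge-\tfrac12\int_qv\ge-\sqrt{\pi/8}.$$

This proves (17).

*Power-law interactions.* The main step is to show that $\mathcal E$ is almost convex:

$$\mathcal E(\lambda_1n'+\lambda_2n'')\le\lambda_1\mathcal E(n')+\lambda_2\mathcal E(n'')+C\,\delta n^{1+\theta},\tag{19}$$

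where $\delta n=|n'-n''|$, $\lambda_a\ge0$ and $\lambda_1+\lambda_2=1$. The trial state will consist of stripes, as in the theory of frustrated phase separation.$^{15}$ I place their boundaries at random, in the spirit of Graf and Schenker,$^{16}$ which here allows the structure factor to be computed exactly.

Label the Landau-gauge orbitals by their guiding-center coordinate $x$. Translation invariance implies $\langle c^\dagger(x)c(x')\rangle=f\delta(x-x')$. For a trace-class one-body kernel $\varphi$, define

$$Q=\int dx\,dz\;\varphi(x,z)\,c^\dagger(x+\tfrac z2)\,c(x-\tfrac z2),\qquad \hat\varphi(\mathbf q)=2\pi\int dx\,\varphi(x,-q_y)\,e^{-iq_xx}.$$

Then $Q=\int_q\hat\varphi(\mathbf q)\rho_{-\mathbf q}$, and

$$\langle Q^\dagger Q\rangle-|\langle Q\rangle|^2=\int_q|\hat\varphi|^2S.\tag{20}$$

If $Q$ moves an electron between two coherent-state orbitals, it has norm at most 1, and $|\hat\varphi|^2=(2\pi)^2e^{-|\mathbf q-\mathbf q'|^2/2}$, with $\mathbf q'$ arbitrary. The weight of $S$ in a unit disc is therefore bounded by a universal constant. In particular, every state obeys

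$$\int_q(1+q)^{-3}S\le C.\tag{21}$$

Take two states of densities $n'$ and $n''$, with structure factors $S'$ and $S''$. Average each over rotations, which does not change its energy. Cut the $x$ axis at Poisson-distributed points of density $k$, and label the intervals independently with probabilities $\lambda_1$ and $\lambda_2$. Put the orbitals of each interval in the restriction of the corresponding state, and form the product over intervals.

After averaging over cuts and labels, we have a translation-invariant state of density $f/2\pi=\lambda_1n'+\lambda_2n''$. Its structure factor is

$$
\begin{aligned}
S(\mathbf q)={}&e^{-k|q_y|}\int dt\,L(t)\,(\lambda_1S'+\lambda_2S'')(q_x-t,q_y)\\
&+\big(1-e^{-k|q_y|}\big)\frac{f(1-f)}{2\pi}
+(2\pi)^2\lambda_1\lambda_2\,\delta n^2\,L(q_x)\,\delta(q_y),
\end{aligned}\tag{22}
$$

where $L(t)=k/[\pi(t^2+k^2)]$.

To verify (22), split $Q$ into pieces $Q_{ij}$ that move an electron from interval $j$ to interval $i$. For fixed cuts and labels, distinct pieces are uncorrelated, because the state is a product and is phase invariant in each interval. There are then three contributions to (20).

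(i) The variance of $Q_{jj}$ is given by (20) for the appropriate original state, with $\varphi$ restricted to $x\pm z/2$ in that interval. The four points $x\pm z/2$ and $x'\pm z/2$ lie in a common interval with probability $e^{-k|z|-k|x-x'|}$. Since $e^{-k|x|}$ is the Fourier transform of $L$, this gives the first term.

(ii) For $i\ne j$, the variance of $Q_{ij}$ is $f_j(1-f_i)$ times the integral of $|\varphi|^2$ over that block. The labels are independent, and the points $x\pm z/2$ are separated by a cut with probability $1-e^{-k|z|}$. This gives the second term.

(iii) The expectation value $\int f(x)\varphi(x,0)\,dx$ depends on the cuts and labels. The local filling $f(x)$ has covariance $\lambda_1\lambda_2(2\pi\,\delta n)^2e^{-k|x-x'|}$, which gives the third term.

The second and third terms of (22) contribute at most $Ck$ and $C\,\delta n^2k^{-b}$ to the energy. In the first term we may drop the factor $e^{-k|q_y|}\le1$ and transfer the convolution to $v$.

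Because $S'$ and $S''$ are isotropic, we may also average the convolution over directions. This gives the mean over an angle $\gamma$ of $K_t*v$, with $t=k|\cos\gamma|$. Here

$$K_t(q)=\frac{t}{2\pi(q^2+t^2)^{3/2}}$$

is the planar Poisson kernel. Indeed, both averaged kernels have as their Fourier transform the angular mean of $e^{-kr|\cos\gamma|}$.

We need the estimate

$$K_t*v-v=\frac12\int d^2q'\,K_t(q')\,\big[v(\mathbf q+\mathbf q')+v(\mathbf q-\mathbf q')-2v(\mathbf q)\big]\le\frac{Ct}{(1+q)^3}.\tag{23}$$

Note that $K_t(q')\le t/(2\pi q'^3)$. For $q\ge1$ and $q'<q/2$, the bracket is at most $Cq'^2/q^4$, so this region contributes at most $Ct/q^3$. The region $q'>q/2$ obeys the same bound, because $v$ is positive and integrable.

For $q<1$, write $v=q^{-b}+\psi$, with $\psi=q^{-b}(e^{-q^2/2}-1)$. The second difference of $\psi$ is at most $C\min(q'^{2-b},1)$, which contributes at most $Ct$, since $b<1$. The remaining part is a positive superposition,

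$$q^{-b}\propto\int_0^\infty dz\,z^{-b}\,(q^2+z^2)^{-1/2}.$$

Convolution with $K_t$ replaces $z$ by $z+t$ under the square root, so it can only decrease this part. This proves (23).

By (21) and (23), the energy of the striped state exceeds the weighted mean of the original energies by at most $C(k+\delta n^2k^{-b})$. The choice $k=\delta n^{2/(1+b)}$ gives (19).

It remains to pass to derivatives. Let $M(n,n')$ be the slope of the chord of $\mathcal E$ between $n$ and $n'$. For $h/2\le h'\le h$, Eq. (19) gives

$$M(n,n+h')\le M(n,n+h)+Ch^\theta.$$

Repeated halving extends this to all $0<h'<h$, with a larger constant, because $\sum_j2^{-j\theta}$ converges. Hence $\mu_+$ exists, and $\mu_+(n)\le M(n,n+h)+Ch^\theta$.

In the same way, $\mu_-(n)\ge M(n-h,n)-Ch^\theta$. The midpoint case of (19) gives $\mu_-\le\mu_+$, so both are finite for $0<f<1$. Combining the two chord inequalities, we obtain

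$$\mu_+(n)\le\mu_-(n')+C\,(n'-n)^\theta\qquad(n<n').\tag{24}$$

Comparison with $n_1$ and $n_\infty$ shows that the numbers $\mu_\pm(n_p)$ are bounded. Since $n_{p+1}-n_p<p^{-2}$, Eq. (24) gives

$$\Delta\mu_p\le\mu_-(n_{p+1})-\mu_-(n_p)+Cp^{-2\theta},$$

and summation gives (18).

Finally, apply (24) to $n_p<n_{p'}$, and let first $p'$ and then $p$ tend to infinity. We find $\limsup\mu_+(n_p)\le\liminf\mu_-(n_p)$, so $\Delta\mu_p\to0$. This completes the proof.

These bounds exclude more than a constant mass. For $0<b<1$, the predicted law $1/m^*\propto p^{-(1-b)/2}$ violates (18), since $2\theta>(1-b)/2$.

For a distant gate, the Coulomb prediction $\Delta\mu_p\approx\pi/[2\ln(2p+1)]$, summed over $P\le p<2P$, violates (17) once $P^2\gg d\ln d$. The effective cyclotron radius, of order $p$, can then still be much smaller than $d$.

In both cases, either the predicted gaps or the relation $\Delta\mu_p=(2p+1)E_g$ must fail. The latter fails if quasiparticles of like charge bind, as has recently been found for low-order states with screened interactions.$^{17}$

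## 7. Open Questions

Sections 4 and 5 show that certain sets of properties are incompatible with a finite mass. They do not show that any particular interaction has a compressible liquid ground state. Some hypothesis of this kind is necessary, since the half-filled level can also pair or crystallize.

Section 6 bounds the chemical potential jump. If quasiparticles bind, it does not bound the energy of a single, well-separated quasiparticle and quasihole. The argument also stops at the strictly unscreened Coulomb interaction, where $\theta=0$, and I have no proof that $\Delta\mu_p\to0$ in that case.
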